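# Cone-angle dependence of the conductance of metallic nanocontacts: exact oscillation law and a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster calculations have found that the conductance of a Na chain oscillates with the opening angle of the leads. We derive the law of this oscillation for a single-channel contact with an arbitrary potential in the chain and the tips. For cones with a spherical back wall and $M$ electrons, it is an echo from the back, with period proportional to $M^{-1/3}$. For a back of any shape, the finite-size error is exponentially small once the lead exceeds the thermal length, but it persists if the temperature is lowered with the level spacing. For infinite cones the conductance is analytic in the angle. We also prove that every monotonically widening three-dimensional contact has $G\ge(2e^2/h)[2k\beta/(k^2+\beta^2)]^2$, where $k$ and $\beta$ are the Fermi wave numbers of the bulk and the wire. This bound is sharp and holds for all lengths and lead shapes.

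## I. Introduction

A chain of single atoms is the thinnest metallic conductor, and its conductance depends on its length in a nonclassical way. For monovalent atoms it alternates with the parity of the number of atoms [1,2], as has been observed in break junctions [3].

Havu *et al.* [4] asked how the shape of the leads enters. They placed a Na chain between jellium cones of 200 or 300 electrons and obtained the conductance from the Friedel sum rule. They found a second oscillation, as a function of the cone angle, and attributed it to screening by nonconducting electrons. They noted that it still depended on the system size. They also searched, without success, for a blunt angle at which the even-odd effect ends.

Later studies used semi-infinite electrodes [5–7]. Major *et al.* [6] expressed the conductance through the reflection amplitudes of the two contacts, which they fitted to numerical data. Khomyakov and Brocks [7] found a stable even-odd phase, and remarked that scattering calculations had not confirmed the phase reversal of Ref. [4]. To our knowledge, neither a formula for the angle oscillation nor a general limit on the effect of the lead shape is known. We give both here.

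Several of our tools come from earlier work. Level counting through traces of powers of a scattering matrix is due to Doron and Smilansky [8], and the damping factor $x/\sinh x$ is the familiar one of Lifshitz and Kosevich. Theorem 2(a) builds on the exponential locality of Weyl functions [9]. Theorem 3 extends to three dimensions a bound proved in one dimension by Visser [10], whose method requires a real local wave number and so does not cover closed modes. We use instead a Rellich momentum identity, as in rough-surface scattering [11], together with its bilinear counterpart.

## II. Model

We set $\hbar^2/2m=k_B=1$ and consider $H=-\nabla^2+V$. Here $V$ is a given bounded real potential, for example a Kohn-Sham potential, and hard walls are allowed. Energies are measured from the bulk band bottom, and the Fermi level is $\mu=k^2$. The chain lies along the $z$ axis and $z=0$ is the mirror plane.

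As in Refs. [2,4], only one channel crosses the mirror plane. Precisely, wave functions on that plane are required to be multiples of one real normalized function $\varphi$. All transverse modes are kept elsewhere.

For ${\rm Im}\,E>0$, let $u$ be the square-integrable solution of $Hu=Eu$ in $z>0$ with $u=\varphi$ at $z=0$. Green's identity gives

$$
\Lambda(E)\equiv\int_{z=0}\varphi\,\partial_zu=E\|u\|^2-\int_{z>0}\left(|\nabla u|^2+V|u|^2\right). \tag{1}
$$

Thus ${\rm Im}\,\Lambda>0$, and $\Theta=\pi-\arg\Lambda$ is a harmonic function with values in $(0,\pi)$. Values at real $E$ are limits from above.

For finite leads, the zeros of $\Lambda$ are even levels and its poles are odd levels. These interlace, and all other levels are common to both parities. Hence $\Theta/\pi$ is the number of even levels minus the number of odd levels below $E$, and it equals 0 or 1. With spin and a Fermi function $f$ at temperature $T$, the electron numbers in the two parities differ by

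$$
\Delta\equiv N_e-N_o=\frac2\pi\int dE\,(-f')\,\Theta(E). \tag{2}
$$

The conductance of a cluster, in units of $2e^2/h$, is defined in Refs. [2,4] as

$$
g_{\rm cl}=\sin^2(\pi\Delta/2). \tag{3}
$$

For infinite leads, possibly different on the two sides, the Landauer conductance is

$$
g=\frac{4\,{\rm Im}\Lambda_+\,{\rm Im}\Lambda_-}{|\Lambda_++\Lambda_-|^2}. \tag{4}
$$

For a symmetric contact this is $\sin^2\Theta(\mu)$, which is the Friedel formula [12].

A *conical contact* has on each side a bounded connected core, which contains the chain and the tip and is otherwise arbitrary. The core is joined at radius $r_0$ to a hard-wall cone of half-angle $\theta$, in which $V=0$. The cone is infinite or is closed by a wall at $r=R$.

In the cone we write $u=r^{-1}\sum_jv_j(r)\Phi_j$, with real orthonormal angular eigenfunctions $\Phi_j$. Then

$$
v_j''+\left[E-\nu_j(\nu_j+1)/r^2\right]v_j=0. \tag{5}
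$$

The Hankel solutions of Eq. (5) are denoted by $h_j^\pm\sim e^{\pm i\sqrt E\,r}$. At real energy $|h_j^+|=|h_j^-|$, and $|h_j^+(r_0)|$ grows faster than exponentially with $\nu_j$.

For the infinite cone we need the following quantities:

- $p=(v_j(r_0))$, and the outgoing amplitudes $F=(F_j)$ of $u$;
- the odd-parity Green's function $\mathcal G$, restricted to $r=r_0$;
- the unitary matrices $S_e$ and $S_o$. A solution $v_j=a_jh_j^-+b_jh_j^+$ of the given parity has $b=-Sa$.

A family of contacts is called *analytic* if a change of coordinates, which in the cone only rescales the polar angle, gives a fixed domain and coefficients analytic in $\theta$. A fixed wire joined to a cone of variable angle is an example.

**Lemma.** *For infinite cones, $\Lambda$, $p$ and $\mathcal G$ continue analytically through the positive $E$ axis. In an analytic family they are also analytic in $\theta$. Moreover, ${\rm Im}\,\Lambda=k\|F\|^2>0$.*

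*Proof.* Apply exterior complex scaling [13] in the cone. Outgoing waves become square integrable and the continuous spectrum turns away from the positive axis. The scaled $H-E$ is therefore Fredholm of index zero.

An outgoing solution that vanishes on the mirror plane carries no flux. It then vanishes in the cone and, by unique continuation, everywhere. So the scaled operator is invertible, and its inverse is analytic in the parameters. Flux conservation gives ${\rm Im}\,\Lambda=k\|F\|^2$, and unique continuation excludes $F=0$. ∎

The conductance between infinite cones is thus analytic in the angle. Unless it is constant, it has finitely many extrema in any closed range of angles.

## III. Results

The main result is that the angle dependence has two parts. One is an echo from the back of a finite lead, which we compute exactly. The other belongs to the contact itself, and we bound it sharply. We begin with the electron count $\Delta$ and then turn to the conductance of infinite leads.

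The echo is controlled by the ratio of the lead size to the thermal length,

$$
x=\frac{\pi TR}{k}=\frac{2\pi k_BTR}{\hbar v_F}. \tag{6}
$$

**Theorem 1 (oscillation law).** *For a conical contact, let $R\to\infty$ and $T\to0$ at fixed $x>0$. Then*

$$
\Delta=\frac2\pi\left[\Theta_\infty+\sum_{n\ge1}\frac{x}{\sinh nx}\,{\rm Im}\left(c_ne^{2inkR}\right)\right]+o(1),\qquad c_n={\rm Tr}\,(S_e^n-S_o^n). \tag{7}
$$

*Here $\Theta_\infty$ and $c_n$ belong to the infinite cones at $E=\mu$. The error is uniform on closed ranges of $\theta$ in an analytic family.*

*The sum is never constant in $kR$. As $x\to0$, the bracket tends to $0$ or $\pi$ for almost every value of $kR$, and both values occur.*

*Proof.* Put $E=\mu+T\zeta$ with ${\rm Im}\,\zeta>0$ fixed. By passing to subsequences we may assume that $\theta$ and $e^{2ikR}$ converge. Then $e^{2i\sqrt ER}$ tends to $w=e^{2ikR+ix\zeta/\pi}$, and $|w|<1$.

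*(i) Effect of the wall.* The wall changes the logarithmic derivative $v_j'/v_j$ at $r_0$ by

$$
\delta_j=\frac{2i\sqrt E\,w_j}{h_j^+(h_j^+-w_jh_j^-)}\bigg|_{r_0},\qquad w_j=\frac{h_j^+(R)}{h_j^-(R)}. \tag{8}
$$

It therefore acts as a potential $-\delta$ on the sphere $r=r_0$ of the infinite cone, so that

$$
\Lambda_R=\Lambda_\infty+p^T\delta\,(1-\mathcal G\delta)^{-1}p. \tag{9}
$$

Let $\delta(w)$ be Eq. (8) with $E=\mu$ and $w_j=w$. It is compact, because $|\delta_j(w)|\le2k|w|/[(1-|w|)|h_j^+|^2]$. We show that $\delta\to\delta(w)$ in norm.

For $\nu_j\le R^{1/4}$, the Hankel expansion gives $w_j=w+o(1)$ uniformly, since $\nu_j^2/R\to0$. The logarithmic derivatives of $h_j^\pm$ at $r_0$ are $O(1+\nu_j)$. Replacing $E$ by $\mu$ in $h_j^\pm(r_0)$ thus costs a factor $1+O((1+\nu_j)/R)$. These channels converge uniformly.

For $\nu_j>R^{1/4}$, normalize the radial solutions with and without the wall to 1 at $r_0$, and let $y$ be their difference. Then $y(r_0)=0$ and $y'(r_0)=\delta_j$. The resolvent bound $1/{\rm Im}\,E=O(R)$ gives $\|y\|=O(\nu_j^2R)$.

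On $[r_0,2r_0]$, Eq. (5) gives $|y|''\ge(\nu_j/3r_0)^2|y|$, so $|y|$ grows at least like a hyperbolic sine. Hence $\delta_j=O(\nu_j^4Re^{-\nu_j/3})$, which tends to zero uniformly.

*(ii) The limit problem.* The operator $\delta(w)$ imposes $a=-wb$ in every channel, at the real energy $\mu$. A null vector of $1-\mathcal G\delta(w)$ would give an odd solution with flux $k(1-|w|^2)\|b\|^2=0$, and such a solution vanishes. So $1-\mathcal G\delta(w)$ is invertible. By the Lemma and Eq. (9), $\Lambda_R$ converges to the value $\Lambda(w)$ of the limit problem.

The solution of that problem is $u$ plus the odd solution $u_a$ with incoming amplitudes $a$. Thus $b=F-S_oa$, which gives $b=(1-wS_o)^{-1}F$. Green's identity for $u$ and $u_a$ gives $\int\varphi\,\partial_zu_a=-2ikF^Ta$. Therefore

$$
\Lambda(w)=\Lambda_\infty+2ikw\,F^T(1-wS_o)^{-1}F. \tag{10}
$$

The even solution is $u_a+(2ikF^Ta/\Lambda_\infty)u$, so $S_e=S_o-2ikFF^T/\Lambda_\infty$. The rank-one determinant formula turns Eq. (10) into

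$$
\ln\frac{\Lambda(w)}{\Lambda_\infty}=\ln\det\left[(1-wS_e)(1-wS_o)^{-1}\right]=-\sum_{n\ge1}\frac{c_nw^n}{n}. \tag{11}
$$

*(iii) Thermal average.* The functions $\Theta_R(\mu+T\zeta)$ are harmonic and bounded by $\pi$. By Eq. (11) they converge pointwise to $\Theta_\infty+{\rm Im}\sum_nc_nw^n/n$. Poisson kernels span a dense subspace of $L^1$, so the boundary values converge against every integrable weight. Equation (7) now follows from Eq. (2) and

$$
\int\frac{e^{inx\zeta/\pi}\,d\zeta}{4\cosh^2(\zeta/2)}=\frac{nx}{\sinh nx}.
$$

*(iv) The limit $x\to0$.* Matching at $r_0$ gives

$$
S_o=\frac{h^-}{h^+}+2ik\,\frac1{h^+}\,\mathcal G\,\frac1{h^+},
$$

where $h^\pm$ are the diagonal matrices $h_j^\pm(r_0)$. The first term has pure point spectrum and the second is trace class. A trace-class perturbation of a unitary operator preserves its absolutely continuous spectrum [14], so $S_o$ has none.

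The flux ${\rm Im}\,\Lambda(w)=k(1-|w|^2)\|(1-wS_o)^{-1}F\|^2$ is then the Poisson integral of a singular measure. It vanishes almost everywhere on $|w|=1$. Hence the boundary value of $\pi-\arg\Lambda(w)$ is $0$ or $\pi$ almost everywhere. Its mean $\Theta_\infty$ lies strictly between these, so both values occur and some $c_n$ is nonzero. The bracket in Eq. (7) is this boundary function smoothed over a width proportional to $x$, and converges to it almost everywhere. ∎

To obtain the angle dependence, fix the number $M$ of electrons in a cone. At the density $k^3/3\pi^2$ this fixes $R(\theta)$, and hence the period $\delta\theta$ of Eq. (7). To leading order,

$$
kR=\left[\frac{9\pi M}{2(1-\cos\theta)}\right]^{1/3},\qquad\delta\theta=\frac{3\pi\tan(\theta/2)}{kR}\propto M^{-1/3}. \tag{12}
$$

The first harmonic has $|c_1|=2\gamma\sqrt g$, where $\gamma=|F^TF|/\|F\|^2\le1$.

For small $x$, $g_{\rm cl}$ sweeps nearly the whole interval from 0 to 1 in every period, *whatever the true conductance is*. The true value can nevertheless be recovered at any $x$. One averages $\Delta$ over a period, and only then applies Eq. (3).

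Suppose the tip couples to only one cone channel. Time reversal gives $F^2=S_o|F|^2$, so $S_e=S_oe^{2i\Theta_\infty}$. With $\chi=2kR+\arg S_o+\Theta_\infty$, Eq. (7) becomes

$$
\Delta=\frac{2\Theta_\infty}\pi+\frac4\pi\sum_{n\ge1}\frac{x}{\sinh nx}\,\sin n\Theta_\infty\cos n\chi. \tag{13}
$$

Equations (12) and (13) reproduce four features reported in Ref. [4], without any rearrangement of screening charge.

1. The number of oscillations grows with the system size, here as $M^{1/3}$.
2. The amplitude grows as the temperature is lowered.
3. Deep and shallow minima alternate. When $\Delta$ swings across 1, $g_{\rm cl}$ has two minima per period, and these are unequal if $\Theta_\infty\ne\pi/2$.
4. Chains differing by one atom oscillate in antiphase. For a reflectionless half-filled chain, $\Theta_\infty=\pi/2$, and one more atom shifts $\chi$ by $\pi/2$. This exchanges the maxima and minima of $g_{\rm cl}$, although the true conductance is 1 for both chains.

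For Na with $M=300$, $T=400$ K and $2\theta=69^\circ$, we find $kR\approx29$ and $x\approx1$. The damping factor $x/\sinh x$ is then about 0.86, so the echo is almost undamped. This comparison is qualitative, because the cones of Ref. [4] have soft walls and a different back. The next theorem makes no assumption about either.

**Theorem 2 (leads of any shape).**

*(a) Let two symmetric contacts, finite or infinite, have no states below $E=0$. Let them coincide within a distance $R$ of the support of $\varphi$. Put $K_n=\sqrt{\mu+i(2n+1)\pi T}$. If $2R\,{\rm Im}K_0\ge1$, then*

$$
|\Delta_1-\Delta_2|\le8TR\sum_{n\ge0}\frac1{|K_n|\sinh(2R\,{\rm Im}K_n)}. \tag{14}
$$

*(b) Consider axially symmetric clusters of linear size $O(R)$, with uniformly bounded potentials and an axially symmetric $\varphi$. Let $I$ be an energy interval on which $\Theta_\infty$ is smooth and stays away from $0$ and $\pi$. If $TR^2$ remains bounded as $R\to\infty$, the mean square of $\Delta-\Delta_\infty$ over $\mu\in I$ stays bounded away from zero.*

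*Proof of (a).* Put $E=K^2$ with ${\rm Im}K>0$, and $D=\ln(-\Lambda_1)-\ln(-\Lambda_2)$. Both $\Lambda_i$ are negative for $E<0$. For nonreal $E$ they lie in the same half-plane. Thus $D$ is analytic and $|{\rm Im}D|<\pi$, so $\tau=\tanh(D/4)$ satisfies $|\tau|<1$.

Take $R'<R$, and a cutoff $\sigma$ that falls from 1 to 0 between the distances $R'$ and $R$. Green's identity gives

$$
|\Lambda_1-\Lambda_2|=\left|\int\nabla\sigma\cdot(u_1\nabla u_2-u_2\nabla u_1)\right|.
$$

For $K=iy$ and $y\to\infty$, Agmon's estimate [15] bounds the local $H^1$ norm of $u_i$ at distance $d$ by $e^{-yd+o(y)}$. Also $|\Lambda_i|\to\infty$. Hence $\tau(iy)=O(e^{-2R'y})$ for every $R'<R$.

The function $\tau e^{-2iR'K}$ is thus bounded on the real and imaginary axes, and has at most exponential growth. The Phragmén-Lindelöf theorem, applied in each quadrant and then in the half-plane, bounds it by 1. Letting $R'\to R$, we get $\tau=e^{2iRK}s(K)$ with $|s|\le1$.

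Put $t=2R\,{\rm Im}K\ge1$. The Schwarz-Pick inequality $|s'|\le(1-|s|^2)/(2\,{\rm Im}K)$ gives

$$
|\tau'|\le2Re^{-t}\left[|s|+\frac{1-|s|^2}{2t}\right]\le2Re^{-t}.
$$

It follows that $|dD/dK|=4|\tau'|/|1-\tau^2|\le4R/\sinh t$.

By Eq. (2), $\Delta_1-\Delta_2=-(2/\pi)\,{\rm Im}\int(-f')D\,dE$. We close the contour upward, where $-f'$ has the double poles $-T/(E-K_n^2)^2$. This gives

$$
\Delta_1-\Delta_2=4T\,{\rm Re}\sum_{n\ge0}\frac{dD}{dE}\bigg|_{K_n^2}.
$$

Since $dE=2K\,dK$, Eq. (14) follows.

*Proof of (b).* Let $\xi=(\Theta_R-\Theta_\infty)/\pi$ on $I$, and $\xi=0$ outside. Because $\Theta_R$ is $0$ or $\pi$, we have $\epsilon\le|\xi|\le1$ on $I$ for a fixed $\epsilon>0$.

The function $\Theta_R$ jumps only at levels with angular momentum $m=0$. Comparison with an enclosing cylinder shows that there are $O(R^2)$ of these. So $\xi$ has total variation $\mathcal N=O(R^2)$, and

$$
\|\xi(\cdot+s)-\xi\|^2\le2|s|\mathcal N.
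$$

Average this over $0<s<2/\Omega$ and use Parseval's identity. Fourier components with frequency $|t|\ge\Omega$ then carry at most $2\mathcal N/\Omega$ of $\|\xi\|^2$. With $\Omega=4\mathcal N/(\epsilon^2|I|)$, the lower frequencies carry at least $\epsilon^2|I|/2$.

Convolution with $-f'$ multiplies a Fourier component by $\pi Tt/\sinh\pi Tt$, and the ends of $I$ contribute $O(T)$. The mean square of $\Delta-\Delta_\infty$ is therefore at least

$$
2\epsilon^2\left(\frac{\pi T\Omega}{\sinh\pi T\Omega}\right)^2-O(T).
$$

Since $T\Omega$ is bounded, this proves (b). ∎

For $T\ll\mu$ and large $x$, the bound (14) is about $(16/\pi)xe^{-x}$. By Eq. (7), two spherical backs whose radii differ by $\pi/2k$ reach this value up to the factor $\gamma\sqrt g$.

Lowering $T$ while $TM^{1/3}\to\infty$ therefore removes all dependence on the back of the lead. Reference [4] proposed lowering $T$ with the level spacing, which scales as $M^{-2/3}$. By part (b), that prescription does not converge for any shape of the back.

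We now ask how much the shape of an infinite lead can affect the conductance. Define the wave number $\beta$ of the channel and the reflection amplitude $\rho$ by

$$
\beta^2=k^2-\int_{z=0}\left(|\nabla_\perp\varphi|^2+V\varphi^2\right),\qquad\rho=\frac{i\beta-\Lambda}{i\beta+\Lambda}. \tag{15}
$$

We call a contact *monotone* if $V\ge0$ and $V$ does not increase with $|z|$ along any line parallel to the axis. Hard walls count as $V=+\infty$. This includes wires of any length that end in cones, pyramids, horns or flat electrodes. The walls may be hard or soft, and no symmetry is needed.

**Theorem 3 (sharp bound).** *For a monotone contact with $\beta^2>0$,*

$$
|\rho_\pm|\le\frac{k-\beta}{k+\beta},\qquad g\ge\left(\frac{2k\beta}{k^2+\beta^2}\right)^2. \tag{16}
$$

*Neither bound can be improved as a function of $\beta/k$.*

If $\Lambda(\mu+i0)$ does not exist, the statement applies to every limit point.

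*Proof.* Let $E=k^2+i\eta$ with $\eta>0$. Assume first that there are no hard walls and that $V$ is Lipschitz in $z$. For a decaying solution $u$, define two momentum fluxes through the plane at height $z$:

$$
P=\int\left[|u_z|^2-|\nabla_\perp u|^2+(k^2-V)|u|^2\right],\qquad Q=\int\left[u_z^2-(\nabla_\perp u)^2+(E-V)u^2\right].
$$

The Schrödinger equation and $V_z\le0$ give

$$
P'=\int|V_z||u|^2-2\eta\,{\rm Im}\int\bar uu_z,\qquad Q'=\int|V_z|u^2.
$$

Integrate over $z>0$, and let $W$ be the volume integral of $|V_z||u|^2$. Then $|Q(0)|\le W$ and $P(0)+W\le2\eta\|u\|\|u_z\|$. The unknown force $W$ can thus be eliminated.

Write $\int_{z=0}\bar uu_z=X+iY$. Green's identity and $V\ge0$ give $Y=\eta\|u\|^2$ and $\|u_z\|^2\le k^2\|u\|^2-X$. Hence

$$
P(0)+|Q(0)|\le2\sqrt{k^2Y^2-\eta XY}. \tag{17}
$$

Now take $u=\varphi$ at $z=0$. There $u_z=\Lambda\varphi+\psi$ with $\psi\perp\varphi$, and $\Lambda=X+iY$. So

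$$
P(0)=|\Lambda|^2+\beta^2+\|\psi\|^2,\qquad Q(0)=\Lambda^2+\beta^2+i\eta+\int\psi^2.
$$

Since $|\int\psi^2|\le\|\psi\|^2$, we obtain

$$
|\Lambda|^2+\beta^2+|\Lambda^2+\beta^2+i\eta|\le2\sqrt{k^2Y^2-\eta XY}. \tag{18}
$$

A general monotone $V$ is a limit of its averages over $[z,z+\varepsilon]$. A hard wall is a limit of the monotone potentials $n\min(1,{\rm dist})$, where dist is the distance to the allowed region. At fixed $\eta$ the resolvents converge, and so does $\Lambda$. Thus Eq. (18) holds for every monotone contact.

Equation (18) keeps $\Lambda$ bounded as $\eta\to0$. Put $A=|\Lambda+i\beta|$ and $B=|\Lambda-i\beta|$. In the limit, the left side is $(A+B)^2/2$ and the right side is $k(A^2-B^2)/2\beta$. Therefore $\beta(A+B)\le k(A-B)$, which is the bound on $|\rho|=B/A$.

Equation (4) can be rewritten as

$$
g=\frac{(1-|\rho_+|^2)(1-|\rho_-|^2)}{|1-\rho_+\rho_-|^2}.
$$

This is smallest when both moduli are maximal and $\rho_+\rho_-<0$, which gives the bound on $g$.

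For sharpness, take a hard-wall cylinder whose lowest transverse mode $\varphi$ has energy $\varepsilon_1$. Set $V=k^2-\beta^2-\varepsilon_1$ for $|z|<\pi/4\beta$, and $V=0$ elsewhere. The modes do not mix, so both bounds are equalities with $k$ replaced by $\sqrt{k^2-\varepsilon_1}$. Widening the cylinder sends $\varepsilon_1$ to zero. ∎

The reflection bound does not depend on the single-mode condition at the mirror plane. Consider a semi-infinite uniform wire with one open mode, attached to a monotone lead. Its closed modes vary as $e^{\kappa_nz}$, and at real energy they contribute nothing to $P$, $Q$ or $Y$. Equation (17) then bounds the exact reflection amplitude in the same way.

For a half-filled chain with spacing $d$, $\beta=\pi/2d$. At the bulk bcc bond length $d=1.759\,r_s$, with $k=1.919/r_s$, this gives $\beta/k=0.465$. A monotone contact with this ratio has $|\rho|<0.37$ and

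$$
G\ge0.58\times\frac{2e^2}{h}
$$

for every length and every cone angle. Atomistic calculations for Na with bulk bond lengths give about 0.9 for even chains [7], within this range. By Theorem 1, a cluster of the same monotone contact gives values arbitrarily close to zero when $x$ is small.

Finally, we address the limiting blunt angle sought in Ref. [4]. For a long wire of length $\ell$, with $\rho$ now referred to the end of the wire, the Fabry-Pérot formula [6] reads

$$
\frac1g=1+\frac{4|\rho|^2}{(1-|\rho|^2)^2}\sin^2(\beta\ell+\arg\rho).
$$

The oscillation with length disappears only if $\rho=0$.

**Theorem 4 (no limiting angle).** *Let a semi-infinite hard-wall cylindrical wire with one open mode end in a hard-wall cone, with $V=0$. For every $\theta_1>0$, $\rho(\theta)$ has at most finitely many zeros in $[\theta_1,\pi/2]$, and $\rho(\pi/2)\ne0$.*

*Proof.* The proof of the Lemma, with complex scaling applied in the wire as well, shows that $\rho$ is analytic on $(0,\pi/2]$, including the endpoint. It remains to treat the flat electrode.

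Let $\psi$ be the wave function on the electrode plane. It is nonzero and has compact support, so its Fourier transform is a nonzero entire function. The outgoing solution in the half-space therefore has

$$
{\rm Re}\int\bar\psi\,u_z=-\int_{|q|>k}\frac{d^2q}{(2\pi)^2}\sqrt{q^2-k^2}\,|\hat\psi(q)|^2<0.
$$

If $\rho=0$, the mode expansion in the wire gives $\sum_n\kappa_n|\psi_n|^2\ge0$ for the same quantity, where the sum runs over closed modes. This is a contradiction. ∎

In a break junction the leads are macroscopic, so $x\gg1$ and the echo is absent. A rearrangement of the tip can still change the conductance through $\rho$, and for monotone contacts Eq. (16) limits the size of that change.

## IV. Conclusions

We have determined how the cone angle enters the conductance of a single-channel nanocontact. Finite cones with a spherical back show the oscillation (7), whose period shrinks as $M^{-1/3}$ and whose amplitude is set by $TR$. For any back, the finite-size error obeys the bound (14), and it does not vanish if $T\propto M^{-2/3}$. For infinite cones the conductance is analytic in the angle, and a hard-wall wire has no limiting blunt angle. For all monotone contacts the conductance obeys the sharp bound (16).

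These results hold for a given one-electron potential, and we have not solved the self-consistency problem. Theorems 1 and 2 allow any atomic potential in the chain and the tips. Theorem 3 excludes atomic corrugation, so for real Na it is an estimate rather than a bound. Screening by nonconducting electrons may still add a smooth angle dependence. It is not needed to produce the rapid oscillations seen in clusters.
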